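\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{definot}[lemma]{Definition-Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ch}{ch}
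\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Non-big Ulrich bundles on varieties cut out by quadrics]{On the classification of non-big Ulrich bundles on varieties cut out by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the smooth varieties cut out by quadrics, of any dimension and Picard number, that carry a non-big Ulrich bundle. With one possible exception, confined to ranks $3$, $4$ and $5$, they are fibered in linear spaces or in quadrics of dimension at most ten.
\end{abstract}

\maketitle

\section{Introduction}

An Ulrich bundle on a smooth $n$-dimensional variety $X\subseteq\P^N$ is a vector bundle $\E$ whose twists $\E(-1),\dots,\E(-n)$ have no cohomology. Such a bundle is generated by its sections, and it is big unless $X$ is quite special, because the fibers of the morphism defined by $\O_{\P(\E)}(1)$ are linear subspaces of $X$ \cite{lo,ls}. Non-big Ulrich bundles have been classified in dimension at most three \cite{lm}, almost completely in dimension four \cite{lms1}, and on quadrics or when the numerical dimension is small \cite{lms2}. Lopez and Takahashi \cite[Thm.~1]{lt} proved that in Picard number one they exist only on linear spaces and quadrics.

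In higher Picard number these examples come in families, and one is led to ask whether a non-big Ulrich bundle always comes from a fibration in linear spaces or in quadrics. The theorem of \cite{lt} cannot simply be applied fiber by fiber. The restriction of $\E$ to a fiber need not be Ulrich, and the formula $c_1(\E)=\frac r2(K_X+(n+1)H)$, on which \cite{lt} relies, fails in general.

We answer the question, up to one case in low rank, when $X$ is \emph{quadratic}, that is, scheme-theoretically an intersection of quadrics. This class contains the rational homogeneous varieties and is closed under Segre products and under smooth sections by linear spaces or quadrics.

\begin{bthm}\label{main}
Let $X\subseteq\P^N$ be a smooth irreducible quadratic variety of dimension $n\ge1$ and let $\E$ be a non-big rank $r$ Ulrich bundle on $X$. Then there is a proper morphism $\psi:X^0\to B$, defined on a dense open subset of $X$, whose general fiber $F$ has positive dimension, is such that $\E_{|F}$ is not big, and satisfies one of the following:
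\begin{itemize}
\item[(i)] $F$ is a linear space.
\item[(ii)] $F$ is a smooth quadric, $3\le\dim F\le10$ and $r\le16$.
\item[(iii)] $3\le r\le5$, $\nu(\E)=n+r-2$, $F$ is a Fano manifold of Picard number one, $\E_{|F}$ is a quotient of $\Omega_F(2)$, and the tautological morphism of $\P(\E_{|F})$ is a $\P^1$-bundle.
\end{itemize}
\end{bthm}

\begin{bcor}\label{cor}
An Ulrich bundle of rank $r\notin\{3,4,5\}$ on a smooth quadratic variety $X$ is not big if and only if a dense open subset of $X$ has a proper fibration in linear spaces or quadrics, on whose general fiber the bundle is not big. For $r\ge17$ one can take the fibers to be linear spaces.
\end{bcor}

Both bounds in (ii) are attained (Example \ref{prod}). In the proof they come from an Ulrich bundle, of rank at most $\dim F-2$, on the quadric of lines through a point of $F$.

The theorem falls short of a complete answer in two respects. It does not treat varieties that are not quadratic. Moreover, we know no example of (iii) with $F$ neither linear nor a quadric, but we have not excluded one (Remark \ref{spinor}).

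The proof has two new ingredients. First, on a quadratic variety the cone of lines through a general point is a linear section. The linear resolution of $\E$ then gives two inequalities on this cone, which replace the formula for $c_1(\E)$. Second, each quadric containing $X$ makes the resolution a Clifford module, and this restricts how the fibers of the tautological morphism can move.

The Clifford structure goes back to \cite{e,beh} and was applied to Ulrich sheaves in \cite{es2}. The study of quadratic manifolds through their lines is the method of \cite{ir}. The integer $m$ below and the use of $\ch_2(\P(\E))$ are taken from \cite{lt}, whose main theorem we use in Lemma \ref{equal}. The argument with chains of fibers in Proposition \ref{fib} is modeled on \cite{osww}.

\section{Notation}

The ground field is $\mathbb C$, and singular cohomology has rational coefficients. The following is in force throughout.

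\begin{notation}\ 
\begin{itemize}
\item $X\subseteq\P^N$ is a smooth irreducible quadratic variety of dimension $n$, $H$ is its hyperplane class and $\T_xX$ is its embedded tangent space at $x$.
\item Points of $\P^N$ are lines in a vector space $V$. For a linear space $\Pi$, the corresponding vector space is $\wh\Pi$. A point and a vector spanning it are denoted by the same letter.
\item $I$ is the space of quadratic forms vanishing on $X$, and $Q(u,v)=Q(u+v)-Q(u)-Q(v)$ for $Q\in I$.
\item $F_1(X,x)\subseteq\P^{n-1}$ is the scheme of lines in $X$ through $x$. For general $x$ it is smooth, of dimension $-K_X\cdot\ell-2$ at $[\ell]$ \cite[Props.~2.2.1 and 2.3.9]{ru}.
\item $\E$ is a non-big rank $r$ Ulrich bundle, $\pi:Y=\P(\E)\to X$ is the bundle map, $\xi$ is the tautological class, $h=\pi^*H$, and $\varphi:Y\to Z=\varphi(Y)\subseteq\P H^0(\E)$ is the morphism defined by $\xi$. We set $\nu(\E)=\dim Z$.
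\item $P_x=\varphi(\pi^{-1}(x))\cong\P^{r-1}$ for $x\in X$, and $\Lambda_w=\pi(\varphi^{-1}(w))$ for $w\in Z$. By \cite[Thm.~2]{ls}, $\Lambda_w$ is a linear space isomorphic to $\varphi^{-1}(w)$.
\item $k=n+r-1-\nu(\E)\ge1$ is the dimension of a general $\Lambda_w$, and $p\ge0$ is the degree of $\E$ on a line in it.
\end{itemize}
\end{notation}

\section{Some consequences of the linear resolution}

By \cite[Prop.~2.1]{es}, the minimal free resolution of $\bigoplus_jH^0(\E(j))$ is linear. We write its sheafification as
\begin{equation}\label{res}
0\to W_{N-n}^*\otimes\O_{\P^N}(n-N)\to\dots\to W_1^*\otimes\O_{\P^N}(-1)\to W_0^*\otimes\O_{\P^N}\to\E\to0.
\end{equation}
The transposed differentials are products $V\times W_j\to W_{j+1}$, $(u,w)\mapsto uw$, with $uvw=-vuw$. Points of $Z$ are lines in $W_0$, and $Y$ is the scheme defined by $xw=0$. Thus
$$\wh\Lambda_w=\{y\in V: yw=0\}.$$

The first result is a variant of the usual bounds for the regularity of a restriction with small-dimensional support, compare \cite{ehu}.

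\begin{lemma}\label{van}
Let $\Pi\subseteq\P^N$ be a linear space and let $\Sigma\subseteq X\cap\Pi$ be a closed subscheme of dimension at most $2$ which, after removing finitely many points, is an open subscheme of $X\cap\Pi$. Then $H^i(\E(-1)_{|\Sigma})=0$ for $i\ge1$.
\end{lemma}
\begin{proof}
Let $\K$ be the complex on $\Pi$ with $W_j^*\otimes\O_\Pi(-j-1)$ in degree $-j$ obtained from \eqref{res}. Its cohomology sheaves are supported on $X\cap\Pi$, and $\mathcal H^0(\K)=\E(-1)_{|X\cap\Pi}$. Fix $i\ge1$. Since $H^{i+j}(\O_\Pi(-j-1))=0$ for all $j\ge0$, we have $\mathbb H^i(\K)=0$.

Set $\K'=\tau_{\le0}R\underline\Gamma_\Sigma\K$. Its cohomology sheaves are supported on $\Sigma$, so they have no cohomology in degrees $\ge3$. Hence $\mathbb H^i(\K')\to H^i(\mathcal H^0(\K'))$ is onto. The map $\mathcal H^0(\K')\to\E(-1)_{|\Sigma}$ is an isomorphism outside a finite set, so it is onto on $H^i$. The composite surjection $\mathbb H^i(\K')\to H^i(\E(-1)_{|\Sigma})$ factors through $\mathbb H^i(\K)=0$.
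\end{proof}

\begin{remark}\label{ulr}
Let $\mathcal G$ be a vector bundle on a smooth variety $G\subseteq\P^M$. Suppose that $\mathcal G(-1)$ has no cohomology on any curve cut out on $G$ by $\dim G-1$ hyperplanes. Then $\mathcal G$ is Ulrich. Indeed, its direct image by a finite linear projection to $\P^{\dim G}$ is trivial on all lines, hence trivial \cite[Thm.~I.3.2.1]{oss}.
\end{remark}

Next we let the quadrics act on the resolution.

\begin{lemma}\label{cliff}
For each $Q\in I$ there are endomorphisms $c_Q(y)$ of $\bigoplus_jW_j$, linear in $y\in V$, such that $c_Q(y)^2=Q(y)$ and $c_Q(y)w-yw\in W_{j-1}\oplus W_{j-3}\oplus\cdots$ for $w\in W_j$. Moreover, if $0\ne w\in W_0$ and $y\in\wh\Lambda_w$, then:
\begin{itemize}
\item[(i)] $c_Q(y)(uw)=Q(y,u)w$ for all $u\in V$.
\item[(ii)] If $\sum_iu_iv_iw=0$, then $\sum_i\big(Q_1(y,u_i)Q_2(y,v_i)-Q_1(y,v_i)Q_2(y,u_i)\big)=0$ for all $Q_1,Q_2\in I$.
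\end{itemize}
\end{lemma}
\begin{proof}
As $Q$ annihilates $\bigoplus_jH^0(\E(j))$, the resolution has a system of higher homotopies \cite[Thm.~7.1]{e}. These are maps $s_a$, $a\ge0$, of homological degree $2a-1$ and internal degree $2a$, with $s_0$ the differential and $(\sum s_a)^2=Q$. The resolution is linear, so each $s_a$ is a matrix of linear forms. Let $c_Q(y)$ be the transpose of $\sum s_a(y)$.

We have $c_Q(y)c_Q(u)+c_Q(u)c_Q(y)=Q(y,u)$, and $c_Q(u)$ is the product by $u$ on $W_0$. This gives (i). In (ii), the vector $w'=\sum c_{Q_1}(u_i)c_{Q_1}(v_i)w$ lies in $W_0$. Applying $c_{Q_1}(y)$ we get
$$\sum_i\big(Q_1(y,u_i)v_iw-Q_1(y,v_i)u_iw\big)=yw'.$$
Now apply $c_{Q_2}(y)$, and use (i) and $c_{Q_2}(y)(yw')=Q_2(y)w'=0$.
\end{proof}

\begin{lemma}\label{line}
Let $L\subseteq Z$ be a line such that $\dim\Lambda_w=k$ for all $w\in L$. Let $-m$ be the degree of the subbundle $\U\subset V\otimes\O_L$ with fibers $\wh\Lambda_w$. Set $S_L=\bigcup_{w\in L}\Lambda_w$ and let $\Pi_L$ be its linear span. Then:
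\begin{itemize}
\item[(i)] $\dim\Pi_L=k+m$.
\item[(ii)] For $u,v\in\wh\Pi_L$, $w\in\wh L$ and $Q\in I$, we have $uvw=0$ and $c_Q(u)c_Q(v)w\in\wh L$. The latter vector is zero if $Q$ vanishes on $\Pi_L$.
\item[(iii)] If $\Pi_L\not\subseteq X$, then $m=2$ and $X\cap\Pi_L=S_L$ is an irreducible quadric.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R=\wh\Pi_L\wh L\subseteq W_1$ and fix $w\in L$. The spaces $\wh\Lambda_{w'}$ with $w'\in L\setminus\{w\}$ span $\wh\Pi_L$, and $y\wh L=\mathbb Cyw$ for $y\in\wh\Lambda_{w'}$. Hence $R=\wh\Pi_Lw$ for every $w\in L$. This gives an exact sequence
$$0\to\U\to\wh\Pi_L\otimes\O_L\to R\otimes\O_L(1)\to0,$$
so that $\dim R=m$ and (i) holds.

For $y\in\wh\Lambda_w$, the equality $R=\wh\Pi_Lw$ gives $yR=0$. By Lemma \ref{cliff}(i) it also gives $c_Q(y)R\subseteq\mathbb Cw$, and $c_Q(y)R=0$ if $Q$ vanishes on $\Pi_L$. Such vectors $y$ span $\wh\Pi_L$ as $w$ varies, whence (ii).

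Suppose that $Q(y)\ne0$ for some $y\in\wh\Pi_L$. Then $c_Q(y)$ is an automorphism of $\wh L\oplus R$ that exchanges the summands, so $m=2$. Thus $S_L$ is an irreducible nondegenerate hypersurface of $\Pi_L$ contained in a quadric, and (iii) follows.
\end{proof}

\section{The fibration defined by a non-big Ulrich bundle}

Let $\mathcal H$ be the closure of the family of lines contained in the general spaces $\Lambda_w$. By Campana's theorem \cite[Thm.~IV.4.16]{ko}, there is a proper morphism $\psi:X^0\to B$, from a dense open subset of $X$ to a quasi-projective variety, whose fibers are the classes of points connected by chains of lines of $\mathcal H$. From now on $F$ is a general fiber of $\psi$. We set $Y_F=\pi^{-1}(F)$ and $Z_F=\varphi(Y_F)$.

\begin{prop}\label{fib}
The following hold:
\begin{itemize}
\item[(i)] An irreducible subvariety $G\subseteq X$ meeting $F$ lies in $F$ if it is a linear space containing a line of $F$, or if it is algebraically equivalent to a subvariety of $F$.
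\item[(ii)] Every $\Lambda_w$ meeting $F$ lies in $F$, and any two points of $F$ are joined by a chain of such spaces. In particular $\E_{|F}$ is not big.
\item[(iii)] If $j>0$, $\alpha\in H^j(F)$ and $\pi^*\alpha\in\varphi^*H^j(Z_F)$, then $\alpha=0$.
\item[(iv)] $\Pic(F)=\Z H$, $-K_F=(p+k+1)H$ and $H^2(Z_F)=\Q\xi$.
\end{itemize}
\end{prop}
\begin{proof}
If $G\not\subseteq F$, choose a hypersurface section of $B$ that meets $\psi(G\cap X^0)$ and avoids $\psi(F)$. The closure $A$ of its preimage is a divisor disjoint from $F$ that meets $G$ without containing it. Then $A\cdot H^{\dim G-1}\cdot G>0$, which is impossible in both cases of (i).

By specialization, through every point of every $\Lambda_w$ there is a line of $\mathcal H$ contained in $\Lambda_w$. Also, every line of $\mathcal H$ lies in some $\Lambda_w$. So (ii) follows from (i).

For (iii), fix $x_0\in F$ and consider the projective variety of sequences $(x_0,w_1,x_1,\dots,w_s,x_s)$ with $x_{i-1},x_i\in\Lambda_{w_i}$. By hypothesis the pull-backs of $\alpha$ by the maps $x_i$ all coincide, so they vanish. For $s\gg0$ the map $x_s$ is onto the smooth variety $F$, hence injective on cohomology.

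The fibers of $\varphi$ are projective spaces of positive dimension. Therefore $R^j\varphi_*\Q=0$ for $j$ odd, and $R^2\varphi_*\Q=\Q$ is generated by $h$. By the Leray spectral sequence, $H^2(Y_F)=H^2(Z_F)\oplus\Q h$. Then (iii) gives $H^2(F)=\Q H$, and so $H^2(Z_F)=\Q\xi$. Being covered by lines, $F$ is Fano with $\Pic(F)=\Z H$. If $-K_F=iH$, then $-K_{Y_F}=r\xi+(i-p)h$, and adjunction on a general fiber of $\varphi$ gives $i-p=k+1$.
\end{proof}

\begin{definot}
Let $x\in F$ be general. We denote by $\CC$ the component of $F_1(X,x)$ that contains the lines through $x$ in $\Lambda_w$, for general $w\in P_x$, and by $\eta$ its hyperplane class. By Proposition \ref{fib}, these lines lie in $F$ and
$$\dim\CC=p+k-1.$$
Let $q:\mathcal S\to\CC$ be the universal line and let $e:\mathcal S\to F$ be the evaluation map. Since $\E$ is nef,
$$\A=q_*e^*\E(-1)$$
is a rank $p$ bundle whose formation commutes with base change.

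Finally, we set $J=\{w\in Z_F:\dim\Lambda_w>k\}$ and $Z^0=Z_F\setminus J$. The map $\varphi$ is a projective bundle over $Z^0$, so $Z^0$ is smooth.
\end{definot}

The next lemma reduces Theorem \ref{main} to a bound on the degree of $\CC$.

\begin{lemma}\label{span}
If $\CC$ is a linear space, or a complete intersection of quadrics in its span, then $\CC$ spans $T_xF$. In particular $F$ is a linear space if $\deg\CC=1$, and a quadric of dimension $p+k+1$ if $\deg\CC=2$.
\end{lemma}
\begin{proof}
Since $\CC$ is canonically attached to $x$, it consists of all the lines through $x$ of an irreducible component of the variety of lines of $F$. We use the following criterion of Hwang and Mok \cite[Props.~2.2 and 2.4]{hw}, valid on Fano manifolds of Picard number one: if no nonzero skew form on the span of $\CC$ vanishes on all tangent lines to $\CC$, then this span is $T_xF$.

A skew form $\omega$ vanishing on the tangent lines defines a section of the twisted conormal bundle $N_\CC^*(2)$ of $\CC$ in its span. This bundle is trivial, with the equations of $\CC$ as a basis. So there is a symmetric form $\beta$ with $\omega(y,\cdot)=\beta(y,\cdot)$ for all $y\in\CC$, and then $\omega=\beta=0$. The last assertion follows from Proposition \ref{fib}(iv) and the Kobayashi--Ochiai theorem.
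\end{proof}

If $p=0$, then $\CC$ is the space $\P^{k-1}$ of lines through $x$ in $\Lambda_w$. \emph{In the rest of this section and in Sections \ref{sineq}, \ref{slin} and \ref{squad} we assume that $p\ge1$.} Then $r\ge2$, because $\E$ has a trivial quotient on $\Lambda_w$.

\begin{lemma}\label{emme}
Let $x\in F$ be general and let $L\subseteq P_x$ be a general line. Then:
\begin{itemize}
\item[(i)] $\varphi^{-1}(J)$ has codimension at least $2$ in $Y_F$. Hence $L\subseteq Z^0$, and the integer $m$ of Lemma \ref{line} is defined. It is positive.
\item[(ii)] Set $\gamma=\ch_2(T_F)+\ch_2(\E_{|F})$. On $\varphi^{-1}(L)$ we have $\pi^*\gamma=\frac{k+1}2h^2+(p-m)h\xi$. For $k=1$ this number is $p$.
\item[(iii)] If $\Pi_L\subseteq X$, then $m\le p$. If moreover $\CC$ is not linear, then $m<p$ and $k=1$.
\item[(iv)] If $k=1$, there is a map $\sigma:\O_{Y_F}(-m\xi)\to\bigwedge^2V\otimes\O_{Y_F}$ whose image at $(y,w)$ is $\bigwedge^2\wh\Lambda_w$ if $w\in Z^0$, and is zero if $w\in J$.
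\end{itemize}
\end{lemma}
\begin{proof}
A prime divisor $E\subseteq\varphi^{-1}(J)$ misses the general fiber, so $E\equiv a\xi$ with $a>0$. Then $E\cdot\xi^{\dim Z_F-1}h^k>0$, so $\dim J\ge\dim Z_F-1$ and $\dim\varphi^{-1}(J)\ge\dim Y_F$, which is absurd. If $m=0$, then $\Lambda_w$ does not depend on the general $w\in P_x$. So $P_y=P_x$ for all $y\in\Lambda_w$, the bundle $\E$ is trivial on $\Lambda_w$, and $p=0$. This proves (i).

On $\varphi^{-1}(L)$ we have $\xi^2=0$. The relative Euler sequence of $\pi$ gives $\ch_2(T_{Y_F})=\pi^*\gamma-ph\xi$ there, and that of $\varphi$ gives $\ch_2(T_{Y_F})=\ch_2(\varphi^*\U(h))=\frac{k+1}2h^2-mh\xi$. For $k=1$ we have $h^2=m$ and $h\xi=1$. Hence (ii) holds.

If $\Pi_L\subseteq X$, then $\Pi_L\subseteq F$ and $\CC$ contains a linear $\P^{k+m-1}$. So $m\le p$, with equality only if $\CC$ is linear. Moreover $\pi^*\gamma$ is a multiple of $h^2$ on $\varphi^{-1}(L)$. When $k\ge2$ the classes $h^2$ and $h\xi$ are independent, so $p=m$. This gives (iii).

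The spaces $\bigwedge^2\wh\Lambda_w$ form a line bundle on $\varphi^{-1}(Z^0)$. By (i) it extends to $Y_F$, necessarily as $\O(-m\xi)$, and so does its map $\sigma$ to $\bigwedge^2V$. Along a fiber of $\varphi$ the map $\sigma$ is constant and satisfies $y\wedge\sigma=0$ for all $y\in\wh\Lambda_w$. So it vanishes when $\dim\Lambda_w\ge2$.
\end{proof}

\section{Two inequalities on the cone of lines through a point}\label{sineq}

In this section $k=1$, so that $\dim\CC=p$. Let $C$ be a general curve section of $\CC$, of degree $d$ and genus $g$, and define $\kappa\in\Q$ by
$$2g-2=(\kappa-2)d.$$
If $\kappa\le1$ then $d\le2$, and if $\kappa\le0$ then $d=1$. For a complete intersection of quadrics, $\kappa$ is the number of equations.

\begin{prop}\label{ineq}
We have
\begin{equation}\label{I1}
2p\ge r\kappa.
\end{equation}
Assume moreover that $b_4(F)=1$ or $\rho(\CC)=1$. Then
\begin{equation}\label{cl}
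-K_\CC\equiv(p+1-\kappa)\eta,\qquad c_1(\A)=q_*e^*\ch_2(\E)-\frac p2\eta\equiv\Big(\frac pm+\kappa-1-p\Big)\eta,
\end{equation}
and
\begin{equation}\label{I2}
\frac{\chi(\A_{|C})}d=\frac pm+\kappa-1-\frac{p\kappa}2\ \ge\ -\frac rd\sum_{j\ge0}h^1(\O_C(j)).
\end{equation}
\end{prop}
\begin{proof}
The quadrics of $I$ restrict on $\T_xX$ to cones with vertex $x$. Hence $X\cap\T_xX$ is the cone over the smooth scheme $F_1(X,x)$, of which $\CC$ is a connected component. Therefore Lemma \ref{van} applies to the cone $\Sigma\subseteq F$ over $C$ with vertex $x$, and to a general hyperplane section $C'\cong C$ of $\Sigma$. On $C'$ it gives
$$0\le\chi(\E(-1)_{|C'})=(p-r)d+r(1-g)=d\Big(p-\frac{r\kappa}2\Big),$$
which is \eqref{I1}.

On $\mathcal S$ we have $e^*H^2=e^*H\cdot q^*\eta$ and $c_1(T_{\mathcal S/\CC})=2e^*H-q^*\eta$. So Grothendieck--Riemann--Roch gives the first expression for $c_1(\A)$. By a formula of Druel and of de Jong and Starr, see \cite[\S1]{ac}, we have $-K_\CC=q_*e^*\ch_2(T_F)+\frac p2\eta$. Under either hypothesis both classes are numerically proportional to $\eta$, and adjunction gives $-K_\CC\equiv(p+1-\kappa)\eta$. Their sum is $q_*e^*\gamma$. On the curve $L\to\CC$, $w\mapsto[\Lambda_w]$, this sum has degree $p$ by Lemma \ref{emme}(ii), while $\eta$ has degree $m$. This proves \eqref{cl}, and Riemann--Roch gives the equality in \eqref{I2}.

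The map $e:q^{-1}(C)\to\Sigma$ is the blow-up of the vertex, and $R^1e_*\O=\bigoplus_{j\ge0}H^1(\O_C(j))$. Thus
$$\chi(\A_{|C})=\chi\big(q^{-1}(C),e^*\E(-1)\big)\ge\chi(\E(-1)_{|\Sigma})-r\sum_{j\ge0}h^1(\O_C(j)),$$
and $\chi(\E(-1)_{|\Sigma})\ge0$ by Lemma \ref{van}.
\end{proof}

The borderline cases will be disposed of as follows.

\begin{lemma}\label{equal}
If $\CC$ is a complete intersection of $\kappa\ge2$ quadrics in its span, then $2p\ne r\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{span}, $\CC$ spans $T_xF$ and $\dim F=p+1+\kappa$. The second fundamental form of $F$ at $x$ consists of quadrics containing $\CC$, so it has dimension at most $\kappa$. The partial derivatives of a cubic in the third fundamental form belong to the second one \cite[\S1]{gh}. Such a cubic is singular along the complete intersection $\CC$, hence lies in the square of its ideal, hence is zero. So $F$ lies in its second osculating space at $x$, and has codimension at most $\kappa$ in its span $\langle F\rangle$.

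The restrictions of the quadrics of $I$ to $\T_xF$ define a scheme having $\CC$ as a connected component. So there are $Q_1,\dots,Q_\kappa\in I$ that restrict to the equations of $\CC$. They cut out in $\langle F\rangle$ a complete intersection of degree $2^\kappa$ that contains $F$. Therefore $F$ has codimension $\kappa$. As $F\cap\T_xF$ is the cone over $\CC$, which is a proper intersection, we get $\deg F\ge2^\kappa$. Hence $F$ is this complete intersection, and $F=X\cap\langle F\rangle$ as schemes.

Let $C'$ be any curve cut out on $F$ by $\dim F-1$ hyperplanes. By Lemma \ref{van}, $H^1(\E(-1)_{|C'})=0$, and $\chi(\E(-1)_{|C'})=2^\kappa(p-\frac{r\kappa}2)$. If $2p=r\kappa$, then $\E_{|F}$ is a non-big Ulrich bundle by Remark \ref{ulr}. Since $\rho(F)=1$ and $\deg F\ge4$, this contradicts \cite[Thm.~1]{lt}.
\end{proof}

\section{Known examples}

\begin{example}\label{prod}
Let $G$ be $\P^j$ or a smooth quadric $Q_j$, and let $\mathcal F$ be a non-big Ulrich bundle on $G$. Let $B$ be a smooth quadratic variety with an Ulrich bundle $\mathcal G$. The Segre product $G\times B$ is quadratic, and $\mathcal F\boxtimes\mathcal G(j)$ is Ulrich \cite[(3.5)]{b} and not big. By \cite[Thm.~1]{lms2} one can take for $\mathcal F$ a spinor bundle on $Q_{10}$, which has rank $16$. So the bounds in Theorem \ref{main}(ii) are sharp.
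\end{example}

\begin{remark}\label{spinor}
Let $G$ be the spinor variety of maximal isotropic subspaces of $\mathbb C^{2r+1}$, with tautological subbundle $\mathcal R$. Then $\P(\mathcal R(2))$ has a second structure of $\P^1$-bundle, with $m=1$, $p=2r-2$, $\CC=\mathbb G(1,r)$ and $\kappa=r-2$. For $r=4,5$ these data satisfy \eqref{I1} and \eqref{I2}. So these inequalities do not suffice to remove case (iii) of Theorem \ref{main}. For manifolds with two projective bundle structures see \cite{ors}.
\end{remark}

\section{The case $\Pi_L\subseteq X$}\label{slin}

In this section $k=1$ and $\Pi_L\subseteq X$ for a general line $L$ in a general $P_x$.

\begin{prop}\label{b4}
We have $b_4(F)=1$.
\end{prop}
\begin{proof}
We have $\Pi_L\subseteq F$ and $\dim\Pi_L=m+1\ge2$. So it is enough to show that a class $\alpha\in H^4(F)$ vanishing on $\Pi_L$ is zero.

Let $J'\subseteq J$ be the set of $w$ such that $\alpha_{|\Lambda_w}\ne0$. The degree of $\alpha$ on a plane is locally constant in families, so $J'$ is a union of connected components of $J$. Suppose that $J'\ne\emptyset$. By Proposition \ref{fib}(ii), some $P_{x_0}$ meets $J'$ without being contained in it. Being connected, $P_{x_0}$ is not contained in $J$ either. Take a line $L_0\subseteq P_{x_0}$, not contained in $J$, through a point $w_0\in J'$. Put it in a family of lines $L_t\subseteq P_{x_t}$ over a smooth curve, with $L_t$ general for $t\ne0$.

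On the smooth total space of this family, the map $\sigma$ of Lemma \ref{emme}(iv) has an isolated zero at $w_0\in L_0$. So the rational map $w\mapsto[\Lambda_w]$ to the Grassmannian is not defined there, and has infinitely many limits. These limit lines lie both in $\Lambda_{w_0}$ and in the limit $\Pi_0$ of the $\Pi_{L_t}$. Hence $\Lambda_{w_0}\cap\Pi_0$ contains a plane. Since $\alpha$ vanishes on $\Pi_0$, this contradicts $w_0\in J'$.

Thus $\pi^*\alpha$ vanishes on every fiber of $\varphi$. By the Leray spectral sequence and $H^2(Z_F,R^2\varphi_*\Q)=\Q\xi$, we can write $\pi^*\alpha=ah\xi+\varphi^*\beta$. Evaluating on $\varphi^{-1}(L)$ gives $a=0$, and then $\alpha=0$ by Proposition \ref{fib}(iii).
\end{proof}

So all of Proposition \ref{ineq} applies. As $\CC$ contains a line, \eqref{cl} shows that $\kappa$ and $p/m$ are integers.

\begin{prop}\label{mge2}
If $r=2$, then $m=1$, $p\le3$ and $\deg\CC\le2$. If $m\ge2$, then $\deg\CC\le2$.
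\end{prop}
\begin{proof}
For $r=2$ we argue as in \cite{mos}. Set $f=\dim F$ and write $c_2(\E_{|F})=cH^2$. The relation $\xi^2-ph\xi+ch^2=0$, evaluated on $\varphi^{-1}(L)$, gives $c=p/m$. The numbers $s_j=\xi^{j+1}h^{f-j}$ on $Y_F$ satisfy $s_j=ps_{j-1}-cs_{j-2}$ and $s_{-1}=s_f=0$. Since $s_0$ and $s_{f-1}$ are positive, the Khovanskii--Teissier inequalities give $s_j>0$ for $0\le j<f$. Hence the roots of $t^2-pt+c$ are not real and have argument $\pm\pi/(f+1)$, that is,
$$pm=4\cos^2\frac\pi{f+1}.$$
As $m\le p$, we get $m=1$ and $(p,f)\in\{(1,2),(2,3),(3,5)\}$. So $\CC$ has codimension at most $1$ in $\P^{f-1}$. It is a component of an intersection of quadrics, so $\deg\CC\le2$.

Now let $m\ge2$, so that $r\ge3$, and suppose that $\kappa\ge2$. Clifford's theorem gives
$$\sum_{j\ge0}h^1(\O_C(j))\le\sum_{i=0}^{\kappa-2}\Big(1+\frac{id}2\Big)=(\kappa-1)\Big(1+\frac{d(\kappa-2)}4\Big).$$
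Insert this and $p/m\le p/2$ in \eqref{I2} and divide by $\kappa-1$. Together with \eqref{I1} we find
\begin{equation}\label{sand}
\frac{r\kappa}2\le p\le2+\frac{2r}d+\frac{r(\kappa-2)}2.
\end{equation}
The curve $C$ has positive genus and is a component of an intersection of quadrics. So it is not a plane curve, and $d\ge4$. By \eqref{sand}, $r\le2+2r/d$, whence $r\le4$ and $d\le6$.

If $\kappa\ge3$, then $g\ge1+d/2$. By Castelnuovo's bound $C$ is a canonical sextic in $\P^3$, which lies on only one quadric, a contradiction. So $\kappa=2$, and \eqref{sand} gives $p=r\in\{3,4\}$. By Lemma \ref{emme}(iii), $m$ is a proper divisor of $p$. Hence $p=r=4$, and then $d=4$. Thus $\CC$ is a complete intersection of two quadrics and $2p=r\kappa$, against Lemma \ref{equal}.
\end{proof}

\begin{prop}\label{m1}
If $m=1$, $r\ge3$ and $F$ is not a linear space, then case (iii) of Theorem \ref{main} holds.
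\end{prop}
\begin{proof}
Since $m=1$, we can view $\sigma$ as a map $\E^*_{|F}\to\bigwedge^2V\otimes\O_F$. Its kernel at $y$ is the cone over $J\cap P_y$.

We first show that $J=\emptyset$. Let $w\in J\cap P_y$ and $w'\in P_y\setminus J$. Then $\sigma_y(w+w')=\sigma_y(w')$, so $\Lambda_{w+w'}=\Lambda_{w'}$, and therefore $\Lambda_{w'}\subseteq\Lambda_w$. So the union of the $\Lambda_w$ with $w\in J$ contains every $\Lambda_{w'}$ that meets it. If $J\ne\emptyset$, this union is $F$, by Proposition \ref{fib}(ii). Moreover the non-empty linear space $J\cap P_y$ is constant as $y$ moves on a line $\Lambda_{w'}$ with $w'\in Z^0$. Thus the rational map $y\mapsto J\cap P_y$ is regular along a general such line and contracts it. As $\rho(F)=1$, this map is constant. Then $F=\Lambda_w$ for some $w$, contrary to the hypothesis.

So $\varphi:Y_F\to Z_F$ is a $\P^1$-bundle, and $\sigma$ embeds $\E^*_{|F}(1)$ as a subbundle of $T_F(-1)\subseteq(V\otimes\O_F)/\O_F(-1)$. It remains to show that $r\le5$. Let $\D\subseteq V\otimes\O_F$ be the preimage of this subbundle, so that
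$$0\to\O_F(-1)\to\D\to\E^*_{|F}(1)\to0.$$
The fiber of $\D$ at $y$ defines the linear space $D_y=\bigcup_{w\in P_y}\Lambda_w\cong\P^r$. By \eqref{cl}, $\ch_2(\E_{|F})=(\kappa-1+\frac p2)H^2$. Hence, with $\delta=r-1-p$,
$$c_1(\D)=\delta H,\qquad\ch_2(\D)=\Big(\kappa+\frac\delta2\Big)H^2.$$

The variety $\Gamma=\{(y,z)\in F\times F:z\in D_y\}$ is the bundle of lines in $\D$ over the first factor. We use subscripts for pull-backs from the two factors. The relative Euler sequence gives
$$\ch_3(T_\Gamma)=\big(\ch_3(T_F)+\ch_3(\D)\big)_1+\Big(\kappa+\frac\delta2\Big)H_1^2H_2+\frac\delta2H_1H_2^2+\frac{r+1}6H_2^3.$$
Now $\Gamma$ is invariant under the exchange of the factors, hence so is this class. Setting $\alpha=\ch_3(T_F)+\ch_3(\D)-\frac{r+1}6H^3$, we obtain
\begin{equation}\label{sym}
\alpha_1-\alpha_2=\kappa H_1H_2(H_2-H_1)\quad\text{in }H^6(\Gamma).
\end{equation}

We claim that $b_4(\CC)\ge2$. Note that $\kappa\ge1$ by Lemma \ref{span}, and that $p\ge r$ because $\CC$ properly contains a $\P^{r-1}$. Let $M=\{(y,z)\in\Gamma:y\in D_x\}$, a $\P^r$-bundle over $\P^r$. For $(y,z)\in M$, both $x$ and $z$ lie in $D_y$. The lines through $x$ in the spaces $D_y$, $y\in D_x$, form a connected family, so they belong to $\CC$. Hence both projections map $M$ into the cone $e(\mathcal S)$ over $\CC$.

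If $b_4(\CC)=1$, then $H^6(e(\mathcal S))\cong H^4(\CC)$ is spanned by $H^3$, so $\alpha=aH^3$ on the cone. Then \eqref{sym} gives $a(H_1^3-H_2^3)=\kappa H_1H_2(H_2-H_1)$ on $M$. For $r\ge3$ the four cubic monomials in $H_1,H_2$ are independent in $H^6(M)$, so $\kappa=0$. This contradiction proves the claim.

Finally, suppose that $r\ge6$. By \eqref{I1} and \eqref{cl}, $\CC$ is Fano with $-K_\CC=i\eta$ and $i=p+1-\kappa\ge\frac{2p}3+1$. If $p\ge7$, then $i>\max\{\frac{2p}3,\frac{p+4}2\}$, and this implies $b_4(\CC)=1$ by \cite[Lemma 4.2]{lt}. If $p=r=6$, then $i>\frac p2+1$, so $\Pic(\CC)=\Z\eta$ by \cite{wi}. Since $\CC$ contains a linear divisor, it is linear. Both conclusions are contradictions, so $r\le5$.
\end{proof}

\section{The case $\Pi_L\not\subseteq X$}\label{squad}

In this section $k=1$ and $\Pi_L\not\subseteq X$ for a general line $L$ in a general $P_x$. Then $m=2$ by Lemma \ref{line}(iii).

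\begin{prop}\label{m2}
The variety $\CC$ is a quadric.
\end{prop}

We first fix some notation. Let $(y,w)\in Y_F$ be general and set $\ell=\Lambda_w$. The differential of $w\mapsto[\Lambda_w]$ is a bilinear map
$$\theta:\wh\ell\times T_wZ^0\to V/\wh\ell,$$
and $\theta(x,a)=0$ if $x\in\ell$ and $a$ is tangent to $P_x$.

Let $\M$ be the irreducible component of the variety of lines in $Z^0$ that contains the general lines of the general $P_x$. Let $\M_w\subset\M$ consist of the lines through $w$. These lines are free, so $\M_w$ is smooth. It is irreducible, because it has a distinguished component, the one containing the general lines through $w$ in the $P_x$, $x\in\ell$.

On a line in a fiber of $\pi$, the class $-K_{Y_F}$ has degree $r$ and the relative tangent bundle of $\varphi$ has degree $-2$. So $-K_{Z^0}\cdot L=r+2$ and $\dim\M_w=r$. Call $L\in\M_w$ \emph{good} if $\Pi_L\not\subseteq X$ and the quadric $S_L$ is smooth. If $S_L$ is a cone with vertex $x$, then $L\subseteq P_x$, and such lines form a family of dimension at most $r-1$. So the general $L\in\M_w$ is good.

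For a good line $L$ with tangent vector $a$ at $w$, the vector $\theta(z,a)$ spans, modulo $\wh\ell$, the tangent plane to $S_L$ at $z\in\ell$. The quadrics vanishing on $\Pi_L$ form a hyperplane $I_L\subset I$. We set
\begin{itemize}
\item $I_w=\bigcap I_L$, the intersection over all good lines, and $\mu=\dim I/I_w\ge1$.
\item $U\subseteq T_wZ^0$, the span of the tangent vectors of the good lines.
\item $U_1\subseteq U$, the span of the spaces $T_wP_x$, $x\in\ell$.
\item $T=\{u\in V:Q(\wh\ell,u)=0\text{ for all }Q\in I\}$.
\end{itemize}
As $X$ is quadratic and $\ell$ is free, $T/\wh\ell=H^0(N_{\ell/X}(-1))$ has dimension $p$. In the exact sequence
$$0\to(T_{Y_F/F})_{|\ell}\to T_wZ^0\otimes\O_\ell\xrightarrow{\ \theta\ }N_{\ell/F}\to0,$$
the kernel lies in $U_1\otimes\O_\ell$. So the image of $U_1\otimes\O_\ell$ has a trivial bundle as quotient, and therefore contains the summand $\O_\ell(1)^{\oplus p}$. That is,
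\begin{equation}\label{T}
T/\wh\ell\subseteq\theta(y,U_1).
\end{equation}

The main point is the following. Its statement makes sense because $Q(\wh\ell,\wh\Pi_L)=0$ for $Q\in I_w$ and $L\in\M_w$.

\begin{claim}\label{key}
For all $Q\in I_w$ and $a,a'\in U$ we have $Q(\theta(y,a),\theta(y,a'))=0$.
\end{claim}
\begin{proof}
We may assume that $a,a'$ are tangent to two general good lines $L,L'$. Let $u_1,u_2\in\wh\Pi_L$ and $u_1',u_2'\in\wh\Pi_{L'}$ be bases modulo $\wh\ell$, and set
$$b_{ij}=Q(u_i,u_j'),\qquad v_i=b_{i1}u_2'-b_{i2}u_1'.$$
By Lemma \ref{line}(ii), the operators $c_Q(u_1)c_Q(u_2)$ and $c_Q(u_1')c_Q(u_2')$ kill $w$, and so does their commutator. We expand it with the Clifford relations and take the component in $W_2$. This gives
\begin{equation}\label{comm}
(u_1v_2+v_1u_2)w=\big(b_{21}u_1u_2'-b_{22}u_1u_1'-b_{11}u_2u_2'+b_{12}u_2u_1'\big)w=0.
\end{equation}

Suppose first that $\mu\ge2$, so that $I_L\ne I_{L'}$. Choose $Q_1\in I_{L'}\setminus I_L$ and $Q_2\in I_L\setminus I_{L'}$, and let $u_1,u_1'$ lift $\theta(y,a),\theta(y,a')$. These two vectors are tangent to $X$ at $y$. So Lemma \ref{cliff}(ii), applied to \eqref{comm}, gives $b_{11}Q_1(y,u_2)Q_2(y,u_2')=0$. The last two factors are nonzero, hence $b_{11}=0$, as required.

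From now on $\mu=1$. We proceed in four steps.

\smallskip
\noindent\emph{Step 1. Consider a local family of lines $L_1\in\M_w$, sections $u,v$ of the bundle with fibers $\wh\Pi_{L_1}$, and a derivation $\partial$ on the base. Then $Q(u,\partial v)=0$.}

By continuity it suffices to check this at the general line $L$. The bundle $N_{L/Z^0}$ is a sum of copies of $\O$ and $\O(1)$. So a tangent vector to $\M_w$ has the form $\lambda\nu$, with $\nu\in H^0(N_{L/Z^0}(-1))$ and $\lambda\in H^0(\O_L(1))$ vanishing at $w$. Fix $\nu$ and let $\lambda$ be arbitrary. Then $\lambda\nu$ induces a first order deformation $D_\lambda:\wh\Pi_L\to V/\wh\Pi_L$ of $\Pi_L$. It is linear in $\lambda$, and it kills $\wh\Lambda_{w_1}$ if $\lambda(w_1)=0$.

For general $w_1\in L$, the pair $(w_1,L)$ is general, so $I_{w_1}=I_L=I_w$. Hence $Q$ vanishes on $\Pi_{L_1}$ for all $L_1\in\M_{w_1}$. It follows that
$$Q(u,D_\lambda v)=-Q(v,D_\lambda u)\quad\text{for }u,v\in\wh\Pi_L,$$
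first when $\lambda(w_1)=0$, and then for all $\lambda$ by linearity. Now take $u\in\wh\Lambda_{w_1}$ and $v\in\wh\Lambda_{w_2}$ with $w_1\ne w_2$. The above linear function of $\lambda$ vanishes when $\lambda(w_1)=0$ and when $\lambda(w_2)=0$, so it is zero. Such vectors span $\wh\Pi_L$, and Step 1 follows.

\smallskip
\noindent\emph{Step 2. A construction of lines in $\M_w$.}

Fix $Q_0\in I\setminus I_w$. Call a pair $u,v\in V$ \emph{admissible} if $uvw=0$ and $Q_0$ gives a perfect pairing between $\wh\ell$ and $\langle u,v\rangle$. Then $Q_0$ is nondegenerate on $E=\wh\ell\oplus\langle u,v\rangle$. Since $c_{Q_0}(\wh\ell)w=0$, the vector $w$ generates the $4$-dimensional spin module under $c_{Q_0}(E)$. Its even part $\langle w,c_{Q_0}(u)c_{Q_0}(v)w\rangle$ lies in $W_0$, because $uvw=0$. So it defines a line $L(u,v)\subseteq Z$ through $w$, whose points are killed by the lines of one ruling of the quadric surface $\{Q_{0|E}=0\}$. By Lemma \ref{line}(ii), $(u_1,u_2)$ is admissible and $L(u_1,u_2)=L$.

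Suppose that $(u,v)$ lies in a connected family of admissible pairs containing $(u_1,u_2)$. By Proposition \ref{fib}(i) the quadric surface lies in $F$, so $L(u,v)\subseteq Z_F$. The ruling has Pl\"ucker degree $2=m$. Hence the map $\sigma$ of Lemma \ref{emme}(iv) has no zeros over $L(u,v)$, that is, $L(u,v)\subseteq Z^0$. Therefore $L(u,v)\in\M_w$, and $\wh\Pi_{L(u,v)}=E$.

\smallskip
\noindent\emph{Step 3. The form $(z,z')\mapsto Q(\theta(z,a),\theta(z',a'))$ on $\wh\ell$ is symmetric.}

By \eqref{comm} and Lemma \ref{line}(ii), the pair $(u_1+sv_1,u_2+sv_2)$ is admissible for small $s$. Steps 1 and 2 give $0=Q(u_1,v_2)=-\det(b_{ij})$. So we can choose the bases in such a way that $b_{11}=b_{12}=b_{21}=0$. Then $u_1,u_1'$ lift $\theta(z_0,a),\theta(z_0',a')$ for some points $z_0,z_0'\in\ell$. The form is symmetric if $b_{22}=0$ or $z_0=z_0'$. Assume that neither holds.

By \eqref{comm}, $u_1u_1'w=0$, and $(u_1,u_1')$ is admissible because $z_0\ne z_0'$. The pairs $(u_1,s_0u_1'+s_1u_2)$ are admissible for all but one value of $(s_0:s_1)$. So $L''=L(u_1,u_1')$ belongs to $\M_w$, and it lies on the two curves
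$$s\mapsto L(u_1,u_1'+su_2),\qquad t\mapsto L(u_1+tu_2',u_1').$$
As $\M_w$ is smooth, there is a local family with parameters $(s,t)$ tangent at the origin to both curves. Extend $u_1,u_1'$ to sections $u,v$ over it. By Step 1, $Q(u,\partial_sv)$ and $Q(u,\partial_tv)$ vanish identically. Differentiating, we get
$$Q(\partial_tu,\partial_sv)=-Q(u,\partial_s\partial_tv)=Q(\partial_su,\partial_tv).$$
At the origin, again by Step 1, the outer terms depend only on the derivatives modulo $\wh\Pi_{L''}$. These are $\partial_tu=u_2'$, $\partial_sv=u_2$ and $\partial_su=\partial_tv=0$. Hence $b_{22}=0$, a contradiction.

\smallskip
\noindent\emph{Step 4. Conclusion.}

By bilinearity, Step 3 holds for any two vectors of $U$. For vectors tangent to $P_x$ and $P_{x'}$, with $x\ne x'$ on $\ell$, the symmetric form has both $x$ and $x'$ in its kernel, so it vanishes. By \eqref{T}, $Q$ vanishes on $T$.

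Now let $u,u'$ lift $\theta(y,a),\theta(y,a')$. Each of them is orthogonal to $\wh\ell$ for all quadrics of $I_w$. For $Q_0$ it is orthogonal to $y$, but not to $\wh\ell$. So after rescaling $u-u'\in T$. Since $Q(u)=Q(u')=0$, we get $Q(u,u')=-Q(u-u')=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{m2}]
Let $\Sigma$ be the linear space containing $\ell$ such that $\wh\Sigma/\wh\ell=\theta(y,U)$. Then $\Sigma\subseteq\T_yX$, and $T\subseteq\wh\Sigma$ by \eqref{T}. Fix $y'\in\ell\setminus\{y\}$. The map $\wh\Sigma\to(I/I_w)^*$ sending $u$ to $Q\mapsto Q(y',u)$ has kernel $T$. It is onto, because its image contains an equation of each $I_L$. Hence $\dim\Sigma=p+\mu+1$.

By Claim \ref{key}, the quadrics of $I_w$ vanish on $\Sigma$. So the lines through $y$ in $X\cap\Sigma$ form a subscheme of $\P^{p+\mu}$ defined by $\mu$ quadrics. This scheme is connected, it contains $[\ell]$, its components have dimension at least $p$, and it lies in the smooth scheme $F_1(X,y)$. It is therefore the variety $\CC$ attached to the general point $y$. So $\CC$ is a complete intersection of $\kappa=\mu\ge1$ quadrics.

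Suppose that $\kappa\ge2$. By \eqref{I1}, $p\ge2$, and $2p=r\kappa$ if $p=2$. If $p\ge3$, then $\Pic(\CC)=\Z\eta$, so $p$ is even by \eqref{cl}. We have $d=2^\kappa$ and $\sum_{j\ge0}h^1(\O_C(j))=\binom\kappa22^{\kappa-2}$. Then \eqref{I2} and \eqref{I1} give
$$p\le2+\frac{r\kappa}4\le2+\frac p2.$$
Hence $p=4$, and again $2p=r\kappa$. In both cases we contradict Lemma \ref{equal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\psi$ and $F$ as in Proposition \ref{fib}. Assume that neither (i) nor (iii) holds; we prove (ii). By Lemma \ref{span}, $\CC$ is not linear, so $p\ge1$.

\begin{claim}\label{deg}
We have $\deg\CC=2$ and $r\le2p$. Moreover $m\ge2$ or $p\le3$.
\end{claim}
\begin{proof}
For $k=1$ this follows from Propositions \ref{mge2}, \ref{m1} and \ref{m2}, and from \eqref{I1} with $\kappa=1$.

Let $k\ge2$. Then $m=2$, by Lemmas \ref{emme}(iii) and \ref{line}(iii). Cut $X$ with a general hyperplane through the general point $x$. The section is smooth and quadratic, and $\E$ restricts to an Ulrich bundle on it. The general $\Lambda_w$ through $x$ and the variety $\CC$ are replaced by general hyperplane sections. So $k$ drops by one, while $r$, $p$ and $\deg\CC$ are unchanged. Since $k\ge2$, the hyperplane contains no $\Lambda_w$ with $w\in L$, so $m$ is unchanged too. After $k-1$ steps we reach a linear section $X'$ of $X$ with $k=1$ and $m=2$. We conclude by applying Propositions \ref{mge2} and \ref{m2} and inequality \eqref{I1} to $X'$.
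\end{proof}

By Lemma \ref{span}, $F$ is a smooth quadric of dimension $p+k+1\ge3$. It contains a $\P^k$, so $k\le p+1$. If $p\le4$, then $\dim F\le10$ and $r\le8$, and we are done.

Let $p\ge5$, so that $m\ge2$. Let $C$ be any one-dimensional plane section of the quadric $\CC$, and let $\Sigma$ be the cone over $C$ with vertex $x$. Then $\Sigma$ is a linear section of $X$, and $Re_*\O_{q^{-1}(C)}=\O_\Sigma$. So Lemma \ref{van} gives
$$H^1(\A_{|C})=H^1(\E(-1)_{|\Sigma})=0.$$
On the other hand, the equality in \eqref{I2}, applied to $X'$ (or to $X$ if $k=1$), gives $\chi(\A_{|C})=\frac{2p}m-p\le0$. Hence $\A_{|C}$ has no cohomology, and $\A(\eta)$ is an Ulrich bundle on $\CC$ by Remark \ref{ulr}.

Its rank is $p\le j$, where $j=\dim\CC=\dim F-2$. An Ulrich bundle on $Q_j$ is a direct sum of spinor bundles, which have rank $2^{\lfloor(j-1)/2\rfloor}$ \cite{beh,b}. Therefore $2^{\lfloor(j-1)/2\rfloor}\le j$, and this forces $j\le8$. Thus $\dim F\le10$ and $r\le2p\le16$.
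\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
One implication and the last assertion follow from Theorem \ref{main}. Conversely, if the bundle is not big on the general fiber of a fibration, then its projectivization is covered by curves of degree zero for the tautological class. So it is not big.
\end{proof}

\end{document}
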